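# Power-law tails for the level sets of the Takagi function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Maddock proved that a random level set of the Takagi function contains on average 3/2 local level sets. We prove that the number of local level sets has tail asymptotic to $Ct^{-\kappa}$, where $2<\kappa<8$. In particular, its variance is finite and its eighth moment is infinite. We also prove that the number of points in a random level set has tail asymptotic to $C'/t$. Finally, the level set through almost every abscissa contains continuum many local level sets but has box dimension zero.

## 1. Introduction

Let
$$\tau(x)=\sum_{n\ge0}2^{-n}\operatorname{dist}(2^nx,\mathbb Z),\qquad L(y)=\{x\in[0,1]:\tau(x)=y\}.$$
The range of $\tau$ is $[0,2/3]$. Let $D_j(x)$ be the number of zeros minus the number of ones among the first $j$ binary digits of $x$. Two binary expansions are equivalent if they have the same sequence $(|D_j|)_{j\ge0}$. The equivalence classes are the *local level sets* of Lagarias and Maddock [LM1].

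We use the following facts from [LM1]. Each class lies in a level set and contains exactly one expansion with all $D_j\ge0$. If $D_j=0$ for exactly $g$ indices $j\ge0$, the class has $2^g$ elements, and it is a Cantor set when $g=\infty$. Write $N(y)$ for the number of local level sets in $L(y)$.

### Previous results

Let $y$ be uniform on $[0,2/3]$.

* Lagarias and Maddock proved that $N(y)$ has mean $3/2$ [LM1, Theorem 1.6]. Allaart gave another proof [A1] and treated signed Takagi functions [A3]. Jiang, Ying and Zhang [JYZ] computed the mean for all Takagi–van der Waerden functions.
* Buczolich [B] proved that $L(y)$ is almost surely finite. Lagarias and Maddock [LM2] proved that its mean cardinality is infinite. Allaart [A2] estimated the probability that $\#L(y)=2$. Jiang [J] proved Allaart's conjecture that every positive even cardinality has positive probability.
* For almost every $x$, the *local* level set of $x$ is a Cantor set of Hausdorff dimension zero [LM1, Theorem 1.4]. Allaart [A1] showed that a continuum of levels contain uncountably many local level sets.

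To my knowledge, no moment of $N$ beyond the first was known to be finite or infinite, and the tail of neither $N$ nor $\#L$ was known.

### New results

**Theorem 1.** There are constants $\kappa\in(2,8)$ and $C_1\in(0,\infty)$ such that
$$\operatorname{Leb}\{y:N(y)>t\}\sim C_1t^{-\kappa}\qquad(t\to\infty).$$
Thus, for $p>0$, the $p$-th moment of $N$ is finite if and only if $p<\kappa$.

**Theorem 2.** There is $C_2\in(0,\infty)$ such that
$$\operatorname{Leb}\{y:\#L(y)>t\}\sim C_2/t\qquad(t\to\infty).$$

**Theorem 3.** For almost every $x\in[0,1]$, the set $L(\tau(x))$ contains continuum many uncountable local level sets, and the whole set $L(\tau(x))$ has box dimension zero.

Theorem 3 answers Question 1 of [LM1, §8], which asks for the expected number of local level sets in $L(\tau(x))$. It also extends the dimension statement of [LM1, Theorem 1.4] from local to global level sets. Theorem 1 gives the asymptotic form of the distribution in their Question 2. We do not obtain closed forms for $\kappa$, $C_1$ or $C_2$.

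### Method

We express $N$ and $\#L$ through products of infinite nonnegative matrices indexed by the base-4 digits of $y$. This coding is a digit-by-digit relative of Allaart's set equations [A2].

Theorems 1 and 2 are then analogues of Kesten's theorem for finite random matrices [K], which we prove directly. Stopping when the total mass first becomes large, and showing that it is then localized, is suggested by work of Junk and Lacoin on directed polymers [JL]. We also borrow Patterson's normalization at a critical exponent, the Burkholder–Gundy good-$\lambda$ method, and the Choquet–Deny maximum principle.

## 2. A graph that counts level sets

From now on, digits are in base 4. Let $\mathbb P$ be Lebesgue measure on $[0,1)$, so the digits $a_1,a_2,\dots$ of $y$ are independent and uniform. Let $\sigma$ be the digit shift, and let $\|\cdot\|_p$ be the $L^p(\mathbb P)$ norm. The letter $C$ denotes constants that may change from line to line.

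### 2.1. The coding

Put $f_d(x)=\tau(x)+dx$. The identities $2\tau(x/2)=\tau(x)+x$ and $2\tau((1+x)/2)=\tau(x)+1-x$ give
$$4f_d\Big(\frac{b+x}4\Big)=c_b+f_{d_b}(x)\qquad(0\le x\le1),\tag{1}$$
where

| $b$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $c_b$ | $0$ | $d+2$ | $2d+2$ | $3d+2$ |
| $d_b$ | $d+2$ | $d$ | $d$ | $d-2$ |

A *state* is a pair of integers $\langle d,j\rangle$ with $d$ even and $0\le j\le d$. Its *height* is $d$, and it is *regular* if $j<d$. The other states are $o=\langle0,0\rangle$ and $V_d=\langle d,d\rangle$ for $d\ge2$.

For digits $a,b$, draw an edge
$$\langle d,j\rangle\longrightarrow\langle d_b,\ 4j+a-c_b\rangle$$
with *label* $a$ and *mark* $b$ whenever the target is a state. At height $0$, only the marks $0$ and $1$ are allowed. A *$y$-path* is a finite or infinite path whose successive labels are $a_1,a_2,\dots$.

If $n$ steps of this recursion lead from $\langle d,j\rangle$ to $\langle d',j'\rangle$, then (1) gives
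$$f_d(0.b_1\dots b_n+4^{-n}z)-j=0.a_1\dots a_n+4^{-n}\big(f_{d'}(z)-j'\big)\tag{2}$$
for $z\in[0,1]$. This holds whether or not the pairs produced are states.

**Lemma 4.** Let $s=\langle d,j\rangle$ and $x=0.b_1b_2\dots$. If $f_d(x)=j+y$ and the marks $b_1,\dots,b_n$ are allowed starting from height $d$, then they are the marks of a $y$-path from $s$. Conversely, if $b_1,b_2,\dots$ are the marks of an infinite $y$-path from $s$, then $f_d(x)=j+y$.

*Proof.* In the first case, (2) gives $j'=\lfloor f_{d'}(\sigma^mx)\rfloor$ after each number $m\le n$ of steps. Since $0\le f_{d'}<d'+1$, all the pairs are states. In the second case, (2) gives $|f_d(x)-j-y|\le(d+2n+1)4^{-n}$ for every $n$. ∎

Fix $\theta\in\{1,2\}$. Give weight $\theta$ to edges leaving $o$ and weight $1$ to all other edges. The weight of a path is the product of its edge weights. Let $Z_s(y)\in[0,\infty]$ be the total weight of the infinite $y$-paths from $s$. It is measurable, because a finite $y$-path extends to an infinite one exactly when it has extensions of every length.

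The allowed mark sequences from $o$ are exactly the expansions with all $D_j\ge0$, and the height after $n$ steps is $D_{2n}$. If $y$ is not dyadic, neither is any point of $L(y)$. For such $y$, Lemma 4 therefore gives
$$Z_o=N\quad\text{if }\theta=1,\qquad Z_o=\#L\quad\text{if }\theta=2.\tag{3}$$

Let $\mathcal V$ be the cone of nonnegative summable row vectors indexed by states, with $\ell^1$ norm $|v|$. Identify each state with its unit vector. Let $A_a$ be the weighted adjacency matrix of the edges labelled $a$, and put $A_w=A_{w_1}\cdots A_{w_n}$ for a word $w$. For $v\in\mathcal V$, define
$$v_n=vA_{a_1}\cdots A_{a_n},\qquad Z_v=\sum_sv(s)Z_s,\qquad X_v=\sup_{n\ge0}|v_n|,\qquad W_v=\sum_{n\ge0}v_n(o).$$
Then $Z_v\le X_v$ and $Z_v(y)=Z_{v_n}(\sigma^ny)$.

### 2.2. Transitions

Put $\omega=o+V_2$. The definition of the edges gives three rules.

**(R1)** A regular state $\langle d,j\rangle$ has exactly one regular successor with label $a$, because the intervals $[c_b,c_b+d_b)$ partition $[0,4d)$. It has one further successor precisely when $4j+a=c_b$ for some $b\ge1$. The two successors are then $\langle d_b,0\rangle$ and $V_{d_{b-1}}$.

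**(R2)** $V_dA_a=0$ for $a\ne0$. Also $V_dA_0=V_{d-2}$ for $d\ge4$, and $V_2A_0=\omega$.

**(R3)** $oA_0=\theta\langle2,0\rangle$, $\ oA_1=\theta\langle2,1\rangle$, $\ oA_2=\theta\omega$ and $oA_3=0$.

In particular, $|vA_a|\le4|v|$.

Different paths can merge. Writing $\mu=\theta+\theta^2$, we have
$$\begin{aligned}\omega&\xrightarrow{0}\omega+\theta\langle2,0\rangle\xrightarrow{2}\theta\omega+\theta\langle4,2\rangle\xrightarrow{1}\theta^2\langle2,1\rangle+\theta\langle4,3\rangle\\&\xrightarrow{3}\mu\langle2,1\rangle\xrightarrow{2}\mu\big(\langle2,0\rangle+V_2\big)\xrightarrow{0}\mu\big(\omega+\langle4,0\rangle\big).\end{aligned}\tag{4}$$

### 2.3. Returns to $o$

For $s=\langle d,j\rangle$, put
$$H(s)=H(d,j)=\operatorname{Leb}\{x\in[0,1]:\lfloor f_d(x)\rfloor=j\}.$$
Call a path *direct* if it avoids $o$ except possibly at its ends.

**Lemma 5.**

(a) $\sum_jH(d,j)=1$ and $H(s)>0$. For $d\ge2$, we have $H(d,j)\le2/d$.

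(b) With $\theta=2$, we have $4H(s)=\sum_a\sum_{s'}A_a(s,s')H(s')$.

(c) The expected number of direct $y$-paths of positive length from $s$ to $o$ is $H(s)$ if $s\ne o$, and $1/2$ if $s=o$. In particular, every state leads to $o$.

(d) $H(V_d)=\frac43\,4^{-d/2}$, $\ H(2,0)=\frac{11}{48}$, $\ H(2,1)=\frac7{16}$ and $H(4,3)>\frac14$. For $d\ge4$, we have $H(d,0)\le\frac7{48}$.

*Proof.* For (b), split the defining set according to the first digit $b$ of $x$ and the value $a=\lfloor4f_d(x)\rfloor-4j$, and apply (1). At $o$, also use $\tau(x)=\tau(1-x)$. Since $H(o)=1$, part (b) and (R2) give the formula for $H(V_d)$.

For (a), the sum is clear. Positivity at regular states holds because $f_d$ is continuous and takes every value in $[0,d]$. Two points of the defining set satisfy $d|x-x'|\le1+2/3$, which gives the upper bound.

For (c), consider a direct path of length $n$ from $s$ to $o$. By (2), its marks determine its labels, and $\lfloor f_d\rfloor=j$ on the interval specified by its marks. This interval has length $4^{-n}$, which is the probability that the path is a $y$-path. Different direct paths give intervals with disjoint interiors. By recurrence of simple random walk and Lemma 4, these intervals cover almost every $x$ with $\lfloor f_d(x)\rfloor=j$, subject to $x\le1/2$ when $s=o$.

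For (d), part (b) gives $4H(2,0)=1-H(V_4)=11/12$. Hence $H(2,1)=2/3-11/48=7/16$. Part (b) also gives
$$4H(4,3)=H(4,2)+H(4,3)+H(2,0)+H(2,1)+H(V_4),$$
so $3H(4,3)>3/4$. Finally, let $\tau_4$ be the sum of the first four terms of $\tau$. The function $\tau_4(x)+4x$ is nondecreasing, equals $1$ at $x=7/48$, and is at most $f_d(x)$ for $d\ge4$. ∎

**Lemma 6.** For each $s\ne o$, there are stopping times $n_1,n_2,\dots$, strictly increasing while finite, such that
$$W_s=\sum_i\mathbf 1_{\{n_i<\infty\}}W_\omega\circ\sigma^{n_i}.\tag{5}$$
The probabilities $q_i=\mathbb P(n_i<\infty)$ satisfy
$$\sum_iq_i=\tfrac34H(s),\qquad q_{i+1}\le q_i/9.\tag{6}$$
Moreover, for all $v\in\mathcal V$,
$$X_v\le3|v|+6W_v.\tag{7}$$

*Proof.* For $s=V_d$, take $n_1=d/2$ if the first $d/2$ digits vanish, and make all other times infinite.

For regular $s$, follow the unique $y$-path through regular states, which we call the spine. A side branch $V_{d'}$ is created only when the spine lands on a state $\langle\cdot,0\rangle$. The branch becomes $\omega$ if the next $d'/2$ digits vanish, and dies otherwise. While zeros are read, the spine climbs through states $\langle\cdot,0\rangle$ and creates no new branch.

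Let $n_i$ be the successive times at which a new side branch first becomes $\omega$. This gives (5). Each such $\omega$ accounts on average for $1+H(V_2)=4/3$ direct paths to $o$. Lemma 5(c) then gives the sum in (6). At time $n_i$, the spine is at some $\langle d,0\rangle$ with $d\ge4$. By the strong Markov property,
$$q_{i+1}\le\tfrac34\cdot\tfrac7{48}\,q_i\le q_i/9.$$

The same description, with (R3), shows that at most three direct paths have a given initial state and a given label word. At most one ends at a regular state, at most one at some $V_d$, and at most one at $o$. Splitting paths at their last visit to $o$ before time $n$, if there is one, gives $|v_n|\le3|v|+3\theta\sum_{m<n}v_m(o)$. This proves (7). ∎

**Lemma 7.** For every $v\in\mathcal V$, the variable $W_v$ is almost surely finite. If a bounded sequence $v^{(k)}\in\mathcal V$ tends to zero coordinatewise, then $W_{v^{(k)}}\to0$ in probability.

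*Proof.* Let $Y_{s,g}$ count the finite $y$-paths from $s$ that end at $o$ and visit $o$ exactly $g$ times. By Lemma 5(c),
$$\mathbb EY_{s,g}=2^{1-g}H(s),\qquad W_s=\sum_{g\ge1}\theta^{g-1}Y_{s,g}.\tag{8}$$
Thus $\sum_gY_{s,g}$ is almost surely finite, and so is $W_s$.

Put $g(d)=\lceil2\log_2d\rceil$, and suppose that $v$ is supported on heights greater than $m$. The probability that $Y_{s,g}\ne0$ for some state $s$ of height $d>m$ and some $g>g(d)$ is at most $\sum_{d>m}2/d^2$. Outside this event, $W_v$ equals the sum restricted to $g\le g(d)$. That restricted sum has mean at most $|v|\sup_{d>m}2g(d)/d$.

So the contribution of heights above $m$ tends to zero in probability as $m\to\infty$, uniformly for bounded $|v|$. Only finitely many states have height at most $m$, and both assertions follow. ∎

## 3. The exponent

Call $F:\mathcal V\to\mathbb R$ *harmonic* if $F(v)=\frac14\sum_aF(vA_a)$ for all $v$.

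**Proposition 8.** There are $\kappa\ge1$ and a monotone, subadditive, positively homogeneous function $\|\cdot\|$ on $\mathcal V$ such that:

(i) $0<\|v\|\le C|v|$ for $v\ne0$;

(ii) $\|v\|\le\varepsilon_m|v|$ if $v$ is supported on heights greater than $m$, where $\varepsilon_m\to0$;

(iii) $h(v):=\|v\|^\kappa$ is harmonic.

For $\theta=2$ we have $\kappa=1$, and for $\theta=1$ we have $2<\kappa<8$.

*Proof.* For $\theta=2$, take $\|v\|=\sum_sv(s)H(s)$ and use Lemma 5. For the rest of the proof, let $\theta=1$.

**Step 1: the critical moment is infinite.** For a nonnegative function $\Phi$ of the digits, let $\mathcal T_s\Phi$ be the right side of (5) with $W_\omega$ replaced by $\Phi$. Put $\mathcal T_o\Phi=\Phi$ and $\mathcal T_v=\sum_sv(s)\mathcal T_s$. Then $W_v\le\mathcal T_vW_\omega$. By (6), the strong Markov property and Minkowski's inequality,
$$\|\mathcal T_v\Phi\|_p\le K_p\|\Phi\|_p\sum_sv(s)H(s)^{1/p},\qquad K_p=(1-9^{-1/p})^{-1}.\tag{9}$$

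Let $I=\{p\ge1:\mathbb EW_\omega^p<\infty\}$. By (8), $1\in I$. Repeating the word in (4) gives $\mathbb P(W_\omega\ge2^n)\ge4^{-6n}$, so $12\notin I$.

We show that $I$ has no largest element. Let $p\in I$, and write $W_\omega\le M+\Phi$ with $\Phi=W_\omega\mathbf 1_{\{W_\omega>M\}}$. For $|v|\le1$, (9) gives
$$\mathbb P(W_v>2t)\le(K_{2p}M/t)^{2p}+(K_p\|\Phi\|_p/t)^p.$$
Since $\|\Phi\|_p\to0$ as $M\to\infty$, (7) implies
$$Q(t):=\sup_{|v|\le1}\mathbb P(X_v>t)=o(t^{-p}).$$

Let $r,t\ge1$. When $|v_n|$ first exceeds $r$, it is at most $4r$. Therefore $Q(4rt)\le Q(r)Q(t)$. Choose $r$ with $Q(r)<(4r)^{-p}$ and iterate. This shows that $Q$ decays with a power greater than $p$. Hence $Z_\omega\in L^{p'}$ for some $p'>p$.

Now start from $v=\omega$. By (R1) and (R3), a path at $o$ at time $n$ has an infinite continuation through regular states whenever $a_{n+1}\le1$. The resulting infinite paths are all distinct, so
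$$Z_\omega\ge\sum_n\xi_n,\qquad \xi_n=v_n(o)\mathbf 1_{\{a_{n+1}\le1\}}.$$
The dual form of Doob's maximal inequality states that, for nonnegative $\xi_n$ and any filtration $(\mathcal F_n)$,
$$\Big\|\sum_n\mathbb E(\xi_n\mid\mathcal F_n)\Big\|_{p'}\le p'\Big\|\sum_n\xi_n\Big\|_{p'}.$$
For the digit filtration, the sum on the left is $W_\omega/2$. Thus $p'\in I$.

It follows that $I=[1,\kappa)$ with $1<\kappa\le12$. By monotone convergence, $\|W_\omega\|_p\to\infty$ as $p\uparrow\kappa$.

**Step 2: construction of $h$.** By (9), the functions $v\mapsto\|W_v\|_p/\|W_\omega\|_p$, for $p\in I$, are uniformly Lipschitz on the separable cone $\mathcal V$. Choose $p_k\uparrow\kappa$ along which they converge pointwise, and call the limit $\|v\|$. Then
$$h(v)=\lim_k\frac{\mathbb EW_v^{p_k}}{\mathbb EW_\omega^{p_k}},\qquad h(\omega)=1.\tag{10}$$
Monotonicity, subadditivity and homogeneity pass to the limit. The upper bounds in (i) and (ii) follow from (9) and Lemma 5(a).

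We have $W_v(y)=v(o)+W_{vA_{a_1}}(\sigma y)$. The constant $v(o)$ disappears in the limit because $\|W_\omega\|_{p_k}\to\infty$. This proves (iii). For $v\ne0$, some $vA_w$ dominates a positive multiple of $\omega$, so $h(v)>0$.

From (5), (6) and (10) we also obtain
$$h(s)\ge\tfrac34H(s),\qquad\|s\|\le\sum_iq_i^{1/\kappa}\qquad(s\ne o).\tag{11}$$
The first inequality uses $(\sum z_i)^p\ge\sum z_i^p$ for $z_i\ge0$.

**Step 3: $\kappa>2$.** Suppose that $\kappa\le2$. Harmonicity and the power mean inequality give
$$4\|v\|^2\le\sum_a\|vA_a\|^2.\tag{12}$$
For $s\ne o$, (6) and (11) give
$$\|s\|^2\le\Big(\sum_i\sqrt{q_i}\Big)^2\le\Big(1+2\sum_{m\ge1}3^{-m}\Big)\sum_iq_i=\tfrac32H(s).$$

Put $\alpha=\|\omega+\langle2,0\rangle\|$, $r=\|\langle2,1\rangle\|$, $r_j=\|\langle4,j\rangle\|$ and $R=(\alpha^2+r^2+1)^{1/2}$. By Lemma 5,
$$r^2\le\tfrac{21}{32},\qquad\sum_{j=0}^3r_j^2\le\tfrac{11}8,\qquad r_0^2+r_1^2+r_2^2<\tfrac32\big(\tfrac{11}{12}-\tfrac14\big)=1.$$
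Applying (12) to $\omega$ gives $R\ge2$. Applying it to $\omega+\langle2,0\rangle$ and using Cauchy–Schwarz gives
$$4\alpha^2\le(\alpha+r_0)^2+(r+r_1)^2+(1+r_2)^2+r_3^2<R^2+2R+\tfrac{11}8.$$
Substituting $\alpha^2=R^2-r^2-1$ yields
$$3R^2-2R<4+\tfrac{21}8+\tfrac{11}8=8.$$
This contradicts $R\ge2$.

**Step 4: $\kappa<8$.** Put $\Delta(u,v)=h(u+v)-h(u)-h(v)$. For $p\ge1$, the function $(z+z')^p-z^p-z'^p$ is nonnegative and nondecreasing in each of $z,z'\ge0$. By (10), $\Delta$ has the same properties. Also $4\Delta(u,v)=\sum_a\Delta(uA_a,vA_a)$. Let
$$\Delta_1=\Delta(\omega,\langle2,0\rangle),\quad\Delta_2=\Delta(\omega,\langle4,2\rangle),\quad\Delta_3=\Delta(\langle2,1\rangle,\langle4,3\rangle).$$
Harmonicity at $\omega$ and (11) give
$$\Delta_1=2-h(\langle2,0\rangle)-h(\langle2,1\rangle)\le\tfrac32.$$
In the sums over $a$, keep digit $2$ for $\Delta_1$, digits $0$ and $1$ for $\Delta_2$, and digit $3$ for $\Delta_3$. Using the transitions in (4) and $\langle4,2\rangle A_0=\langle4,2\rangle$, we get
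$$4\Delta_1\ge\Delta_2,\qquad4\Delta_2\ge\Delta_2+\Delta_3,\qquad4\Delta_3\ge(2^\kappa-2)\,h(\langle2,1\rangle).$$
Thus $\Delta_3\le18$. Since $h(\langle2,1\rangle)\ge21/64$, we obtain $2^\kappa-2\le72\cdot64/21<220$. Hence $\kappa<8$. ∎

## 4. Tail bounds and localization

Sections 4–6 treat both values of $\theta$ together, with $\kappa$ and $h$ from Proposition 8.

Let $\rho(v,v')=\|u\|$, where $u(s)=|v(s)-v'(s)|$. This is a metric on $\mathcal V$. By (i), (ii) and monotonicity, $\rho$-convergence on $\mathcal V_R=\{v:|v|\le R\}$ is the same as coordinatewise convergence. So each $\mathcal V_R$ is $\rho$-compact.

For $t\ge|v|$, let $T=T_t$ be the first $n$ with $|v_n|>t$. Then $\{T<\infty\}=\{X_v>t\}$, and $v_T/t\in\mathcal V_4$ on this event.

**Lemma 9.** There are constants $C,\delta_0>0$ such that:

(a) $t^\kappa\,\mathbb P(X_v>t)\le C\big(h(v)+|v|^{\kappa+1}/t\big)$ for all $v$ and all $t>0$;

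(b) $\mathbb E[h(v_T);T<\infty]=h(v)$ for $t\ge|v|$;

(c) for each $v\ne0$ and all sufficiently large $t$, the event $\mathcal E_t=\{T<\infty,\ \|v_T\|\ge\delta_0t\}$ satisfies $\mathbb E[h(v_T);\mathcal E_t]\ge h(v)/2$.

*Proof.* (a) Put $\eta=18^{-\kappa-1}$. By Lemma 7 and (7), there is $\delta>0$ such that
$$\mathbb P(X_u>18)\le\mathbb P(W_u>1)\le\eta\qquad\text{if }u\in\mathcal V_4,\ \|u\|\le\delta.$$
Since $h(v_n)$ is a nonnegative martingale,
$$\mathbb P(T<\infty,\ \|v_T\|>\delta t)\le h(v)(\delta t)^{-\kappa}.$$
Applying the strong Markov property at $T$ gives, for $t\ge|v|$,
$$\mathbb P(X_v>18t)\le\eta\,\mathbb P(X_v>t)+h(v)(\delta t)^{-\kappa}.$$
Thus $\psi(t)=t^\kappa\mathbb P(X_v>t)$ satisfies $\psi(18t)\le\psi(t)/18+Ch(v)$. On $[|v|,18|v|]$ we have $\psi\le(18|v|)^\kappa$. Iteration proves (a) for $t\ge|v|$, and it is trivial for $t<|v|$.

(b) Since $W_v<\infty$, we have $v_n(o)\to0$ almost surely. If $s$ leads to $o$ in $l$ steps, then
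$$\mathbb P(v_n(s)>\varepsilon)\le4^l\,\mathbb P(v_{n+l}(o)>\varepsilon).$$
So every coordinate of $v_n$ tends to zero in probability. On $\{T>n\}$ we have $v_n\in\mathcal V_t$. By (i) and (ii), it follows that $\mathbb E[h(v_n);T>n]\to0$. Now let $n\to\infty$ in $\mathbb Eh(v_{T\wedge n})=h(v)$.

(c) By (a), for large $t$ the contribution of $\{T<\infty\}\setminus\mathcal E_t$ to (b) is at most
$$(\delta_0t)^\kappa\,\mathbb P(X_v>t)\le2C\delta_0^\kappa h(v).$$
Choose $\delta_0$ with $2C\delta_0^\kappa\le1/2$. ∎

## 5. Uniqueness of the harmonic function

The next lemma says that every nonzero vector can be steered to one fixed direction, with any prescribed relative size. This is what rules out oscillation of the tails.

**Lemma 10.** There are $e\in\mathcal V\setminus\{0\}$ and positive numbers $R_n$ with the following property. For every $v\ne0$ and $\lambda>0$, there are words $w_n$ such that $R_n^{-1}vA_{w_n}\to\lambda e$ in $\ell^1$.

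*Proof.* After applying an initial word, we may assume that $v(o)>0$.

*Case $\theta=1$.* Take $e=\langle10,8\rangle$, $R_n=n$ and $B=A_2A_0$. The matrix $B$ annihilates every $V_d$, so we omit these states when listing images. By (R1)–(R3),
$$o\mapsto o+\langle2,0\rangle,\qquad\langle2,1\rangle\mapsto o+\langle4,0\rangle.$$
Every other regular state maps to a single regular state. Indeed, producing $o$ requires producing $V_2$ with label $2$, and among regular states only $\langle2,1\rangle$ does so. Direct calculation gives
$$\langle2,0\rangle\mapsto\langle4,2\rangle\mapsto\langle6,0\rangle\mapsto e\mapsto e,\qquad\langle4,0\rangle\mapsto\langle6,0\rangle.$$

Hence $sB^k=ke+O_s(1)$ if $s=o$ or if the orbit of $s$ reaches $\langle2,1\rangle$. For all other states, $sB^k$ is bounded. In all cases $|sB^k|\le Ck$, uniformly in $s$ and $k\ge1$. By dominated convergence, $k^{-1}vB^k\to\ell e$ for some $\ell\ge v(o)>0$. Take $k=\lfloor\lambda n/\ell\rfloor$.

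*Case $\theta=2$.* Take $e=\omega$ and $R_n=2^n$. For $k\ge1$, we have $oA_2^k=2^k\omega$, while $|sA_2^k|\le2$ for $s\ne o$. Therefore
$$2^{-k}uA_2^k\to u(o)\,\omega\qquad(u\in\mathcal V).\tag{13}$$
Let $\mathcal C$ be the set of vectors whose $\ell^1$ distance from $\{2^{-n}vA_w:w\text{ a word}\}$ tends to zero as $n\to\infty$. This set is closed. It is invariant under each $A_a$ and under multiplication by $2^{\pm1}$.

By (13), $v(o)\omega\in\mathcal C$. By (4) and (13), $\lambda\omega\in\mathcal C$ implies $6\lambda\omega\in\mathcal C$. The numbers $2^i6^j$, with $i\in\mathbb Z$ and $j\ge0$, are dense in $(0,\infty)$. So $\mathcal C$ contains every positive multiple of $\omega$. ∎

Call a harmonic function $F$ *tame* if $F(0)=0$ and, for every $\varepsilon>0$, there is $C_\varepsilon$ such that
$$|F(v)-F(v')|\le\varepsilon h(v+v')+C_\varepsilon\rho(v,v')^\kappa\qquad(v,v'\in\mathcal V).\tag{14}$$
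Tame functions form a vector space, and each satisfies $|F|\le Ch$. The function $h$ is tame, by Young's inequality and the bound $|h(v)-h(v')|\le\kappa\|v+v'\|^{\kappa-1}\rho(v,v')$.

The rescalings $F_t(v)=t^{-\kappa}F(tv)$ are tame with the same constants as $F$. By Arzelà–Ascoli, every sequence of rescalings has a subsequence converging, uniformly on each $\mathcal V_R$, to a tame function.

**Proposition 11.** Every tame function is a constant multiple of $h$.

*Proof.* We first prove the following claim.

*Claim.* Let $G$ be tame and let $\gamma=\sup_{v\ne0}G(v)/h(v)$. For every finite $\Lambda\subset(0,\infty)$ and every $\varepsilon>0$, there is $t>0$ such that $(G/h)(t\lambda e)>\gamma-\varepsilon$ for all $\lambda\in\Lambda$.

The function $U=\gamma h-G$ is tame and nonnegative. For each $m\ge1$, choose $v\ne0$ with $U(v)\le h(v)/m$, and take $t=t_m$ large enough for Lemma 9(c). Since $U(v_n)$ is a nonnegative martingale,
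$$\mathbb E[U(v_T);\mathcal E_t]\le U(v)\le\frac2m\,\mathbb E[h(v_T);\mathcal E_t].$$
Hence some value $u_m$ of $v_T/t_m$ satisfies
$$u_m\in\mathcal V_4,\qquad\|u_m\|\ge\delta_0,\qquad U_{t_m}(u_m)\le\frac2mh(u_m).$$
Pass to a subsequence along which $u_m\to u$ in $\rho$ and $U_{t_m}\to U^*$ uniformly on each $\mathcal V_R$. Then $u\ne0$, the function $U^*$ is tame and nonnegative, and $U^*(u)=0$.

Harmonicity now forces $U^*(uA_w)=0$ for every word $w$. By Lemma 10 and (14), $U^*_{R_n}(\lambda e)\to0$ for each $\lambda>0$. Choose first $n$ and then $m$ large. This makes $U_{t_mR_n}(\lambda e)$ as small as desired for all $\lambda\in\Lambda$, which proves the claim.

Now let $F$ be tame, and put $\psi(t)=(F/h)(te)$. This function is bounded. Fix $r>0$ and take $G=F_r-F$, so that
$$(G/h)(te)=\psi(rt)-\psi(t).$$
Apply the claim with $\Lambda=\{1,r,\dots,r^{l-1}\}$ and sum the inequalities. The sum telescopes, giving $l\gamma\le2\sup|\psi|$ for every $l$. Thus $\gamma\le0$, that is, $F_r\le F$. The same argument for $-F$ gives $F_r=F$.

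So $\psi$ is a constant $c$. Applying the claim to $F$ and to $-F$ gives $\sup F/h=c=\inf F/h$. ∎

## 6. Proof of Theorems 1 and 2

By (3) and Proposition 8, it suffices to show that $t^\kappa\mathbb P(Z_o>t)$ has a finite positive limit.

**Subsequential limits.** Fix $\alpha>0$. Let $\varphi$ equal $0$ on $[0,1]$, equal $1$ on $[1+\alpha,\infty]$, and be linear in between. Define
$$F^t(v)=t^\kappa\,\mathbb E\varphi(Z_v/t).$$
Each $F^t$ is harmonic and vanishes at $0$.

Let $u(s)=|v(s)-v'(s)|$. Almost surely $|Z_v-Z_{v'}|\le Z_u$, so for every $\varepsilon>0$,
$$|\varphi(Z_v/t)-\varphi(Z_{v'}/t)|\le\varepsilon\mathbf 1_{\{Z_{v+v'}>t\}}+\mathbf 1_{\{Z_u>\alpha\varepsilon t\}}.$$
For $v,v'\in\mathcal V_R$, Lemma 9(a) therefore gives
$$|F^t(v)-F^t(v')|\le C\varepsilon h(v+v')+C(\alpha\varepsilon)^{-\kappa}\rho(v,v')^\kappa+O_{R,\alpha,\varepsilon}(1/t).$$
Thus, as $t\to\infty$, the functions $F^t$ are bounded and asymptotically equicontinuous on each compact set $\mathcal V_R$. The Arzelà–Ascoli diagonal argument gives $r_n\to\infty$ such that $F^{r_n}$ converges uniformly on each $\mathcal V_R$. The limit is tame, so it equals $ch$ for some constant $c$, by Proposition 11.

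**The full limit.** Start from $v=o$, let $r,t\ge1$, and put $T=T_t$. On $\{T=\infty\}$ we have $Z_o\le t$, so $\varphi(Z_o/(rt))=0$. By the strong Markov property,
$$F^{rt}(o)=t^\kappa\,\mathbb E[F^r(v_T/t);T<\infty].$$
By Lemma 9(b),
$$h(o)=t^\kappa\,\mathbb E[h(v_T/t);T<\infty].$$
Subtracting and using Lemma 9(a), we obtain
$$\sup_{t\ge1}|F^{r_nt}(o)-ch(o)|\le C\sup_{\mathcal V_4}|F^{r_n}-ch|\longrightarrow0.$$
So $F^t(o)$ has a finite limit $\ell_\alpha$ as $t\to\infty$.

Since $\varphi(z)\le\mathbf 1_{\{z>1\}}\le\varphi((1+\alpha)z)$, we have
$$\ell_\alpha\le\liminf_{t\to\infty}t^\kappa\mathbb P(Z_o>t)\le\limsup_{t\to\infty}t^\kappa\mathbb P(Z_o>t)\le(1+\alpha)^\kappa\ell_\alpha.$$
As $\alpha>0$ is arbitrary, $t^\kappa\mathbb P(Z_o>t)$ has a finite limit.

**Positivity.** We have $h(v_T)\le Ct^\kappa$, so Lemma 9(c) gives $\liminf_{t\to\infty} t^\kappa\mathbb P(\mathcal E_t)>0$.

By Proposition 8(i) and (ii), there are a finite set $S$ of states and $\delta_1>0$ such that every $u\in\mathcal V_4$ with $\|u\|\ge\delta_0$ has $u(s)>\delta_1$ for some $s\in S$. Every state leads to a regular state, and a regular state always starts an infinite $y$-path. Hence $p_0=\min_{s\in S}\mathbb P(Z_s\ge1)>0$. The strong Markov property gives
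$$\mathbb P(Z_o>\delta_1t)\ge p_0\,\mathbb P(\mathcal E_t).$$
The limit is therefore positive. ∎

## 7. Proof of Theorem 3

**Continuum many local level sets.** The base-4 words $\beta=1001313$ and $\beta'=0310213$ are the marks of the paths
$$o,\ o,\ \langle2,0\rangle,\ \langle4,2\rangle,\ \langle4,3\rangle,\ \langle2,1\rangle,\ V_2,\ o$$
and
$$o,\ V_2,\ o,\ o,\ \langle2,1\rangle,\ \langle2,1\rangle,\ V_2,\ o.$$
Both paths have labels $2021320$. By (2),
$$\tau(0.\beta+4^{-7}z)=\tau(0.\beta'+4^{-7}z)\qquad(0\le z\le1).$$

Suppose that $D_{2m}(x)=0$ and that digits $m+1,\dots,m+7$ of $x$ form $\beta$. By iterating (1), we see that replacing this block by $\beta'$ preserves $\tau(x)$. The replacement also preserves $D_j$ outside the block, but it changes $|D_{2m+2}|$ from $0$ to $2$.

By recurrence of simple random walk and the strong Markov property, almost every $x$ has infinitely many disjoint blocks of this kind. By continuity of $\tau$, we may replace any subset of them without changing $\tau(x)$. Different subsets give different sequences $(|D_j|)$, each with infinitely many zeros. This produces continuum many uncountable local level sets in $L(\tau(x))$.

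**Box dimension.** Let $M_n^{(\theta)}(y)=|oA_{a_1}\cdots A_{a_n}|$, computed with weight $\theta$. By Lemma 9(a), with $\kappa>2$ for $\theta=1$ and $\kappa=1$ for $\theta=2$,
$$\sup_n\|M_n^{(1)}\|_2<\infty,\qquad\sup_n\mathbb P(M_n^{(2)}>t)\le C/t\quad(t\ge1).\tag{15}$$

Consider a path of length $n$ from $o$ that visits $o$ exactly $g$ times before time $n$. Exactly $2^g$ words of length $n$ have the same sequence $(|D_j|)_{j\le2n}$ as its marks. By Lemma 4, the first $n$ digits of any point of $L(y)$ arise in this way from a $y$-path. Hence $L(y)$ is covered by $M_n^{(2)}(y)$ intervals of length $4^{-n}$.

Put $g_n(x)=\#\{0\le m<n:D_{2m}(x)=0\}$. The same correspondence, Cauchy–Schwarz and (15) give
$$\operatorname{Leb}\{x:g_n(x)=g,\ M_n^{(2)}(\tau(x))>t\}\le2^g\,\mathbb E\big[M_n^{(1)};M_n^{(2)}>t\big]\le C2^gt^{-1/2}.$$
Take $t=4^gn^6$, and sum over $1\le g\le n$ and then over $n$. By the Borel–Cantelli lemma, for almost every $x$ and all large $n$,
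$$M_n^{(2)}(\tau(x))\le n^6\,4^{g_n(x)}.$$
Simple random walk is null recurrent, so $g_n(x)=o(n)$ almost everywhere. Thus $L(\tau(x))$ is covered by $\exp(o(n))$ intervals of length $4^{-n}$, and its box dimension is zero. ∎

## References

[A1] P. C. Allaart, *How large are the level sets of the Takagi function?*, Monatsh. Math. 167 (2012), 311–331.

[A2] P. C. Allaart, *The finite cardinalities of level sets of the Takagi function*, J. Math. Anal. Appl. 388 (2012), 1117–1129. See also arXiv:1107.0712.

[A3] P. C. Allaart, *Level sets of signed Takagi functions*, Acta Math. Hungar. 141 (2013), 339–352.

[B] Z. Buczolich, *Irregular 1-sets on the graphs of continuous functions*, Acta Math. Hungar. 121 (2008), 371–393.

[J] L. Jiang, *Positive measure and level sets of the Takagi function*, arXiv:2609.34377.

[JL] S. Junk and H. Lacoin, *The tail distribution of the partition function for directed polymers in the weak disorder phase*, arXiv:2405.04335.

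[JYZ] L. Jiang, T.-T. Ying and Y.-Y. Zhang, *Local level sets of the Takagi–van der Waerden function*, arXiv:2610.08572.

[K] H. Kesten, *Random difference equations and renewal theory for products of random matrices*, Acta Math. 131 (1973), 207–248.

[LM1] J. C. Lagarias and Z. Maddock, *Level sets of the Takagi function: local level sets*, arXiv:1009.0855.

[LM2] J. C. Lagarias and Z. Maddock, *Level sets of the Takagi function: generic level sets*, arXiv:1011.3183.
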